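# Small-time global exact controllability to trajectories for viscous non-resistive MHD with Navier boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Sueur and Zhang proved that the incompressible viscous MHD system without magnetic diffusion, with Navier conditions on the uncontrolled boundary, is globally approximately null controllable in small time. Their data lie in $H^{24}\times H^8$ and their domain is simply connected. We prove global *exact* controllability, in any time, to zero and to $C^2$ trajectories. The data need only lie in $W^{\sigma,p}\times W^{1,p}$ with $\sigma>0$ and $p>d$. The domain may have any topology, subject to finitely many magnetic flux conditions.

## 1. Introduction

Let $d\in\{2,3\}$ and let $\mathcal O\subset\mathbb R^d$ be a smooth bounded connected open set with outer normal $n$. The fluid occupies an open set $\Omega\subset\mathcal O$. The controlled boundary is $\Gamma=\partial\Omega\cap\mathcal O$ and the wall is $\Sigma=\partial\Omega\cap\partial\mathcal O$. We assume that
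$$\omega:=\overline{\mathcal O}\setminus\overline\Omega\ \text{ meets every connected component of }\partial\mathcal O.\tag{G}$$
For a smooth matrix field $M$, put $\mathcal Ny=(D(y)n+My)_{\rm tan}$, where $D(y)$ is the symmetric gradient. The system is
$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=B\cdot\nabla B&\text{in }\Omega,\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u=0,\quad \operatorname{div}u=\operatorname{div}B=0&\text{in }\Omega,\\
u\cdot n=B\cdot n=0,\quad\mathcal Nu=0&\text{on }\Sigma .
\end{cases}\tag{1.1}
$$
As in [LSZ], the controls on $\Gamma$ are implicit, and the data are restrictions of fields on $\mathcal O$.

We call a field on $\mathcal O$ *tangent* if its normal component vanishes on $\partial\mathcal O$, and *solenoidal* if it is also divergence free in $\mathcal O$. When $d=2$, planar fields are regarded as three-dimensional fields independent of $x_3$, and vector potentials are vertical.

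### Previous results

To our knowledge, the best result for (1.1) is [LSZ, Theorem 1.1]. For simply connected domains with connected boundary and data in $H^{24}(\mathcal O)\times H^8(\mathcal O)$, it gives solutions
$$u\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad B\in C([0,T];H^1)\tag{1.2}$$
whose final state is arbitrarily small in $H^1\cap L^\infty$. The following is known for related systems.

- Navier–Stokes with Navier conditions is globally exactly controllable to trajectories [CMS]. Strong solutions are treated in [LSZ1].
- Ideal MHD is exactly controllable [KNV, R, KO]. Nonzero targets are reached there by time reversal, which is unavailable for (1.1).
- For viscous *resistive* MHD there are local exact results ([Ba], and [T] in the compressible case), a global approximate result [RW], and a global exact result in a rectangle with small additional distributed forces [L].

### The new result

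A *trajectory* is a pair $(\bar u,\bar B)\in C^2([0,T]\times\overline{\mathcal O})$, with $\bar u$ tangent and $\bar B$ solenoidal, that solves (1.1) for some pressure. Let $\mathcal H$ be the finite-dimensional space of curl-free solenoidal fields on $\mathcal O$. It is trivial if $\mathcal O$ is simply connected. Let $\mathcal H_0\subset\mathcal H$ consist of the fields that are gradients in $\mathcal O\setminus\overline\Omega$.

**Theorem 1.** *Assume (G). Let $T>0$, $d<p\le6$, $0<\sigma<1$, and let $r>1$ satisfy $2-2/r<\min(\sigma,1/p)$. Let $(\bar u,\bar B)$ be a trajectory. Let $u_0\in W^{\sigma,p}(\mathcal O)$ be tangent, with $\operatorname{div}u_0\in W^{1,p}(\mathcal O)$ vanishing in $\Omega$. Let $B_0\in W^{1,p}(\mathcal O)$ be solenoidal and satisfy*
$$\int_{\mathcal O}(B_0-\bar B(0))\cdot h=0\qquad\text{for all }h\in\mathcal H_0.\tag{F}$$
*Then there are a tangent field $u$ and a solenoidal field $B$,*
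$$u\in W^{1,r}(0,T;L^p(\mathcal O))\cap L^r(0,T;W^{2,p}(\mathcal O)),\qquad B\in C([0,T];W^{1,p}(\mathcal O)),$$
*which solve (1.1) for some pressure and satisfy*
$$(u,B)(0)=(u_0,B_0),\qquad (u,B)(T)=(\bar u,\bar B)(T)\qquad\text{in }\Omega .$$
*If also $u_0\in H^1(\mathcal O)$, the solution belongs to the class (1.2).*

This improves [LSZ, Theorem 1.1] in four ways.

1. **Exactness.** The hypotheses of that theorem imply ours with $(\bar u,\bar B)=0$. Its final state can therefore be made exactly zero, in the same solution class.
2. **Targets.** Trajectories with nonzero magnetic field are reached exactly, for example magnetostatic equilibria.
3. **Regularity.** By Sobolev embedding, solenoidal data in $H^{d/2-1+\eta}\times H^{d/2+\eta}$ are allowed for any $\eta>0$. These are the Sobolev thresholds of the local existence theory [FMRR].
4. **Topology.** Neither simple connectedness nor a connected boundary is required.

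**Remark 2 (necessity of (F)).** Suppose that $h\in\mathcal H_0$ equals $\nabla g$ a.e. in $\mathcal O\setminus\Omega$ for some $g\in H^1(\mathcal O)$. For a solution as in Theorem 1, $u\times B$ is normal to $\partial\mathcal O$. Since $h-\nabla g$ is curl free and vanishes outside $\Omega$,
$$\int_{\mathcal O}(B(t)-B(0))\cdot h=\int_{\mathcal O}\operatorname{curl}\Big(\int_0^tu\times B\Big)\cdot(h-\nabla g)=0 .$$
So (F) is necessary and sufficient whenever every $h\in\mathcal H_0$ has such a primitive. This holds, for instance, if $\overline{\mathcal O}\setminus\Omega$ has a neighbourhood in $\overline{\mathcal O}$ with simply connected components.

### Method

Approximate controllability is usually upgraded by a local exact result. Here, eliminating $B$ gives a Stokes equation with memory, and such equations can fail to be null controllable [FMS].

We instead solve the induction equation *backward from the target*. The memory then involves only the future, and a Carleman weight absorbs it (Sections 4 and 5). This determines the magnetic field needed at the start of the last stage. A fast flushing stage replaces the initial field by exactly that field. One fixed point couples the two stages.

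The flushing stage uses the return method [Co, Gl], the boundary layers of [IS], and well-prepared dissipation [Ma, CMS]. The magnetic potential is cut along the Euler flow in [LSZ]; we cut it along the true flow (compare [R, KO]). The vorticity approach to Carleman estimates comes from [IPY], and the duality argument from [FI].

## 2. Preliminaries

Spaces are over $\mathcal O$ unless indicated. We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the $L^p$ and $W^{k,p}$ norms, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product. The Leray projector $P$ is bounded on each $W^{k,p}$. Put $\rho=\operatorname{dist}(\cdot,\partial\mathcal O)$, and extend $M$ and $n$ smoothly, with $n=-\nabla\rho$ near $\partial\mathcal O$. Fix a smooth $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Our assumptions give
$$r<2,\qquad\gamma:=\tfrac1r+\tfrac1{2p}-1>0 .$$

### 2.1. The Stokes system

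Set $F(I)=L^r(I;L^p)$ and $E(I)=W^{1,r}(I;L^p)\cap L^r(I;W^{2,p})$. Let $E_{\mathcal N}(I)\subset E(I)$ and $\mathcal D\subset W^{2,p}$ be the subspaces of solenoidal fields with $\mathcal Ny=0$ on $\partial\mathcal O$. If $|I|\le1$ and $y\in E(I)$ vanishes initially, then
$$\|y\|_F\le|I|\,\|\partial_ty\|_F,\qquad\|y\|_{L^rW^{1,p}}\lesssim|I|^{1/2}\|y\|_E.\tag{2.1}$$
Write $[G]=\|G\|_{L^rW^{1,p}}+\|G\|_F^{1/2}\|\partial_tG\|_F^{1/2}$.

**Lemma 3.** *There are $\ell_0,C>0$ with the following property. If $|I|\le\ell_0$ and $G,H_1,\dots,H_d$ vanish initially, there is a unique solenoidal $y\in E(I)$, vanishing initially, such that*
$$\partial_ty-\Delta y+\nabla\pi=f,\qquad\mathcal Ny=\Big(G+\sum_i\partial_iH_i\Big)_{\rm tan}\ \text{on }\partial\mathcal O,$$
*provided the right side below is finite. It satisfies*
$$\|y\|_E+\|\nabla\pi\|_F\le C\Big(\|f\|_F+[G]+\sum_i\|H_i\|_E\Big).$$
*The same holds for every pair of exponents in $(1,\infty)^2$ in place of $(r,p)$.*

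*Proof.* For $M=0$ we use the maximal regularity theorem of [Sh]; see also [PS, Chapter 7]. On a fixed time interval, it gives unique solvability and the corresponding estimate for $f\in F$ and boundary data $H_{\rm tan}$, where $H\in L^r(\mathbb R;W^{1,p})\cap H^{1/2}_r(\mathbb R;L^p)$ vanishes before the initial time.

Extend $G$ and $H_i$ by reflection at the right end of $I$, and then by zero. Interpolation and the embedding $E(\mathbb R)\subset H^{1/2}_r(\mathbb R;W^{1,p})$ give the estimate, uniformly for $|I|\le1$. General $M$ follows by contraction, since $[My]\lesssim|I|^{1/2}\|y\|_E$. ∎

### 2.2. The induction equation

Write $u=\bar u+w$ and $B=\bar B+b$, with $w\in L^1W^{2,p}$ tangent and divergence free in $\Omega$. The induction equation becomes
$$\partial_tb=\operatorname{curl}(u\times b+w\times\bar B)\quad\text{in }\Omega .$$
Let $\mathcal L_uA=u\cdot\nabla A+(\nabla u)^TA=\nabla(u\cdot A)-u\times\operatorname{curl}A$. It suffices to take $b=\operatorname{curl}A$, where
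$$(\partial_t+\mathcal L_u)A=w\times\bar B\ \text{ in }\Omega,\qquad A\times n=0\ \text{ on }\partial\mathcal O.\tag{2.2}$$
The boundary condition makes $b$ solenoidal.

Let $X_{t',t}$ be the flow of $u$ from time $t$ to time $t'$, and let $X^*\alpha=(\nabla X)^T\alpha\circ X$. The equation in (2.2) is solved throughout $\mathcal O$ by
$$A(t)=X_{t_0,t}^*A(t_0)+\int_{t_0}^tX_{t',t}^*(w\times\bar B)(t')\,dt'.\tag{2.3}$$
Pull-back preserves the condition $\alpha\times n=0$, and $w\times\bar B$ satisfies it. So (2.3) propagates the boundary condition.

Put
$$|\alpha|_0=\|\alpha\|_\infty+\|\operatorname{curl}\alpha\|_\infty,\qquad|\alpha|_1=\|\alpha\|_{1,p}+\|\operatorname{curl}\alpha\|_{1,p}.$$
Gronwall's lemma gives $\|\nabla X_{t',t}\|_\infty\lesssim1$ and $\|\nabla^2X_{t',t}\|_p\lesssim|\int_t^{t'}\|u\|_{2,p}|$. Since $\operatorname{curl}X^*\alpha=\operatorname{adj}(\nabla X)(\operatorname{curl}\alpha)\circ X$, we obtain
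$$|X_{t',t}^*\alpha|_0\lesssim|\alpha|_0,\qquad|X_{t',t}^*\alpha|_1\lesssim|\alpha|_1+|\alpha|_0\Big|\int_t^{t'}\|u\|_{2,p}\Big|.\tag{2.4}$$
These constants depend on $u$ only through $\|u\|_{L^1W^{1,\infty}}$. Also $|w\times\bar B|_0\lesssim\|w\|_{1,\infty}$ and $|w\times\bar B|_1\lesssim\|w\|_{2,p}$. The flow is continuous in time with values in $W^{2,p}$. Hence $A$ and $\operatorname{curl}A$ are continuous in $W^{1,p}$ if $|A(t_0)|_1<\infty$.

**Weak continuity.** If $w_j\rightharpoonup w$ in $E$, then $w_j\to w$ in $L^rC^1(\overline{\mathcal O})$ by the Aubin–Lions lemma. The flows then converge in $C^1$, and the fields (2.3) and their curls converge uniformly. Consequently $w_j\cdot\nabla w_j$ and $B_j\cdot\nabla B_j$, which are bounded in $F$, converge weakly to $w\cdot\nabla w$ and $B\cdot\nabla B$.

### 2.3. A flushing flow

Fix a ball $\omega_0\Subset\mathcal O\setminus\overline\Omega$. The next lemma is essentially due to Coron and Glass.

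**Lemma 4.** *There are a smooth tangent gradient field $u^0(s,x)$, a smooth function $k(s,x)$ on $\mathbb R\times\overline{\mathcal O}$, and $c_0>0$ such that:*

- *$u^0$ and $\partial_sk$ are compactly supported in $0<s<1$, and $\operatorname{div}u^0$ is supported in $\omega_0$;*
- *$k(0,\cdot)=1$, $k(1,\cdot)=0$, and the flow $\Phi_s$ of $u^0$ satisfies $\Phi_0=\Phi_1=\mathrm{id}$;*
- *$\operatorname{dist}(\Phi_s(x),\overline\Omega)\ge2c_0$ for $(s,x)\in\operatorname{supp}\partial_sk$.*

*Proof.* Consider the fields $\nabla\vartheta$ with $\partial_n\vartheta=0$ and $\Delta\vartheta\in C_c^\infty(\omega_0)$. Let $x\in\overline{\mathcal O}$. Suppose that a vector $\xi$, tangent if $x\in\partial\mathcal O$, is orthogonal to all their values at $x$.

Since $W^{2,p}\subset C^1$, there is $g\in L^{p'}$ with $\xi\cdot\nabla\vartheta(x)=\int g\Delta\vartheta$ for all smooth $\vartheta$ satisfying $\partial_n\vartheta=0$. This $g$ is harmonic in $\mathcal O\setminus\{x\}$ and constant in $\omega_0$. Hence it is constant, and $\xi=0$.

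The orbits of the group generated by the flows of these fields are therefore open in $\mathcal O$ or in $\partial\mathcal O$. So they are $\mathcal O$ and the components of $\partial\mathcal O$. By (G), every point has a neighbourhood that a finite composition of these flows sends into $\omega$.

Choose a finite subcover. For each member, run the corresponding flows and then undo them, using smooth time parametrizations. This defines $u^0$. Take $k=\sum_j\alpha_j(x)\beta_j(s)$, where $(\alpha_j)$ is a subordinate partition of unity and $\beta_j$ drops from $1$ to $0$ during a compact time interval on which $\Phi_s(\operatorname{supp}\alpha_j)\subset\omega$. ∎

We decrease $c_0$ so that $\{\rho\le c_0\}$ is a smooth collar on which $n=-\nabla\rho$.

### 2.4. Reduction of the data

Put $w_0=u_0-\bar u(0)$.

**Lemma 5.** *For the existence statement in Theorem 1, we may assume that*
$$w_0\in W^{2,p},\quad\mathcal Nw_0|_{\partial\mathcal O}=0,\quad B_0-\bar B(0)=\operatorname{curl}A_0,\quad|A_0|_1<\infty,\quad A_0\times n|_{\partial\mathcal O}=0.\tag{2.5}$$

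*Proof.* By de Rham's theorem, the projections onto $\mathcal H$ of the divergence-free fields in $C_c^\infty(\mathcal O\setminus\overline\Omega)$ form the orthogonal complement of $\mathcal H_0$. By (F), we can therefore change $B_0$ outside $\overline\Omega$ so that $B_0-\bar B(0)\perp\mathcal H$. By the Hodge decomposition [Sc], a solenoidal $L^p$ field orthogonal to $\mathcal H$ is the curl of some $A_0\in W^{1,p}$ with $A_0\times n=0$.

Next extend $w_0$ to $W^{\sigma,p}(\mathbb R^d)$ and set
$$y(t)=(I-P)w_0+P\big((e^{t\Delta}w_0)|_{\mathcal O}\big).$$
The first term belongs to $W^{2,p}$, because $\operatorname{div}w_0\in W^{1,p}$. Thus $\|\partial_t^iy\|_{j,p}\lesssim t^{\sigma/2-i-j/2}$ for $t\le1$, $j\le2$ and $2i+j\ge1$. In particular $y\in E(0,\ell_0)$.

Split $\mathcal Ny=\sum_jG_j$ by a dyadic partition of unity in time. Then $[G_j]\lesssim2^{-j(1/r+\sigma/2-1)}$, which is summable. Subtracting the corresponding solutions from Lemma 3 gives a tangent $w^\flat\in E(0,\ell_0)$ with $w^\flat(0)=w_0$, $\operatorname{div}w^\flat=\operatorname{div}w_0$ and $\mathcal Nw^\flat=0$ on $\partial\mathcal O$.

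Let $R$ lie in the unit ball of $E_{\mathcal N}(0,t_1)$, with $R(0)=0$. Put $w=w^\flat+R$, and define $B$ by (2.3) with $A(0)=A_0$. Solve for $R'\in E_{\mathcal N}(0,t_1)$ with $R'(0)=0$:
$$(\partial_t-\Delta)(w^\flat+R')+\nabla\pi=B\cdot\nabla B-\bar B\cdot\nabla\bar B-\bar u\cdot\nabla w-w\cdot\nabla\bar u-w\cdot\nabla w .$$
Here $w$ is bounded in $L^\infty L^p$ and $B$ in $L^\infty W^{1,p}$. By (2.1) and the inequality $\|\nabla R\|_\infty\le\eta\|R\|_{2,p}+C_\eta\|R\|_p$, we have $\|\nabla w\|_{L^rL^\infty}\to0$ uniformly as $t_1\to0$. Hence $\|R'\|_E\le1$ for small $t_1<T$.

The map $R\mapsto R'$ is weakly continuous, so the Schauder–Tychonoff theorem gives a solution of (1.1) on $(0,t_1)$. Its state satisfies (2.5) at almost every time. We restart from such a time. ∎

From now on we assume (2.5).

## 3. The velocity in the flushing stage

For small $\varepsilon>0$ set
$$\delta=\sqrt\varepsilon,\qquad U(t,x)=\varepsilon^{-1}u^0(t/\varepsilon,x),\qquad L(t)=\sqrt{\varepsilon+t},\qquad m(t)=\varepsilon L(t)^{-3},$$
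$$D_t=\partial_t+U\cdot\nabla,\qquad\Lambda y=D_ty+y\cdot\nabla U-\Delta y .$$
We work on $(0,\delta)$, with constants independent of $\varepsilon$. Direct integration gives
$$\|m\|_{L^r}\lesssim\varepsilon^{1/r-1/2},\qquad\|mL^{1/p-j}\|_{L^r}\lesssim\varepsilon^{\gamma+(1-j)/2}\quad(j=0,1,2).\tag{3.1}$$
We use the norms
$$\|R\|_\varepsilon=\|D_tR\|_F+\|R\|_{L^rW^{2,p}},\qquad[G]_\varepsilon=\|G\|_{L^rW^{1,p}}+\varepsilon^{-1/2}\|G\|_F+\varepsilon^{1/2}\|D_tG\|_F .$$

Write $f\simeq g$ if $f-g$ is the sum of a gradient and an $L^\infty L^p$ field vanishing in $\Omega$. Since $U$ is a gradient, $D_tU-\Delta U\simeq0$. For the same reason, $\Lambda=\partial_t+\mathcal L_U-\Delta$, and $\Lambda$ maps gradients to gradients.

**Proposition 6.** *There is a solenoidal $v\in E$ and, for each $a\in\mathcal D$ with $\|a\|_{2,p}\le1$, there are a tangent $Y_a\in E$ and fields $f_a,G_a$ with the following properties. They depend weakly continuously on $a$.*

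*(i) The fields $v$ and $G_a$ vanish at $t=0$ and for $t\ge\delta/2$. Moreover $Y_a(0)=u_0$, $Y_a=\bar u+a$ for $t\ge\varepsilon$, and*
$$\operatorname{div}Y_a=\operatorname{div}\bar u+\beta(t/\varepsilon)\operatorname{div}w_0,\qquad\|Y_a(t)\|_{2,p}\lesssim1 .$$

*(ii) We have $\|v\|_\infty+L\|v\|_{1,\infty}+L^2\|v\|_{2,p}\lesssim m$. For every tangent $y$,*
$$\|v\cdot\nabla y\|_p+\|y\cdot\nabla v\|_p\lesssim m\|y\|_{1,p}.\tag{3.2}$$

*(iii) We have*
$$\Lambda(v+Y_a)+(v+Y_a)\cdot\nabla(v+Y_a)\simeq f_a,\qquad\mathcal N(U+v+Y_a-\bar u)=G_a\ \text{on }\partial\mathcal O,$$
*and $\|f_a\|_F+[G_a]_\varepsilon\to0$ as $\varepsilon\to0$, uniformly in $a$.*

*Proof.* **Step 1: the profile.** On $\partial\mathcal O$ let $u_\flat=\partial_\rho(u^0\cdot\nabla\rho)$. We construct a tangential field $V(s,x,z)$, for $x\in\partial\mathcal O$ and $s,z\ge0$, vanishing near $s=0$ and satisfying
$$\partial_sV+(u^0\cdot\nabla V+V\cdot\nabla u^0)_{\rm tan}+u_\flat z\partial_zV-\partial_z^2V=\xi,\qquad\partial_zV|_{z=0}=2\mathcal Nu^0.\tag{3.3}$$
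The source $\xi$ will be supported where $s<1$ and $\operatorname{dist}(x,\overline\Omega)\ge2c_0$.

Since $\nabla u^0$ is symmetric, the second term is the Lie derivative of $V$ as a one-form on $\partial\mathcal O$. Pulling back by $\Phi_s$ removes it. For each boundary point we obtain the componentwise equation
$$\partial_s\tilde V+\tilde u_\flat(s)z\partial_z\tilde V-\partial_z^2\tilde V=\tilde\xi .$$
With $j(s)=\exp(-\int_0^s\tilde u_\flat)$, the variables $jz$ and $\int_0^sj^2$ turn this into the heat equation.

Let $V_1$ be the solution with zero source, zero initial value and the required Neumann datum. Let $V_2>0$ be the scalar solution with zero source, zero Neumann datum and initial value $e^{-z^2}$. Both are smooth in all variables, and for bounded $s$ all their derivatives have Gaussian decay in $z$. Set
$$\tilde V=V_1-(1-k(s,x))\,V_2\,\frac{\int_0^\infty V_1(1,x,z')\,dz'}{\int_0^\infty V_2(1,x,z')\,dz'} .$$
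The source is a multiple of $\partial_sk$, so it has the required support. Also $\int_0^\infty V(1,x,z)\,dz=0$.

For $s\ge1$, $V$ solves the homogeneous Neumann heat equation in $z$. The even extension of $V(1,x,\cdot)$ has vanishing moments of orders zero and one. It is therefore the second derivative of a function with Gaussian decay. The heat kernel gives, for all $s\ge0$,
$$|\partial_s^i\partial_z^j\partial_x^\alpha V|\lesssim(1+s)^{-(3+2i+j)/2}e^{-z/\sqrt{1+s}}.$$

**Step 2: the layer.** Let $x'$ be the boundary point nearest to $x$, and define
$$v_1=\varepsilon^{-1/2}\beta(\rho/c_0)\,\beta(2t/\delta)\,V(t/\varepsilon,x',\rho/\sqrt\varepsilon),\qquad v=Pv_1=v_1-\nabla q .$$
Then $v_1\cdot n=0$ everywhere, and
$$|\partial_t^i\partial_\rho^j\partial_{x'}^\alpha v_1|\lesssim mL^{-2i-j}e^{-\rho/L}.\tag{3.4}$$
The divergence of $v_1$ contains no normal derivative. Elliptic regularity for the Neumann problem and the boundedness of $P$ give
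$$\|\nabla q\|_{1,p}+L\|\nabla q\|_{2,p}+L^2\|\partial_t\nabla q\|_p\lesssim mL^{1/p}.\tag{3.5}$$
This proves the first bound in (ii). Moreover $|y\cdot\nabla v_1|\lesssim m(|y|+|y\cdot n|/\rho)$, so Hardy's inequality and (3.5) give (3.2).

Since $v_1\cdot\nabla$ contains no normal derivative,
$$\|v\cdot\nabla v\|_p\le\|v_1\cdot\nabla v_1\|_p+\|v_1\cdot\nabla\nabla q\|_p+\|\nabla q\cdot\nabla v\|_p\lesssim m^2L^{1/p}\le mL^{1/p-1}.$$

We now compute $\Lambda v\simeq\Lambda v_1$. In the collar,
$$u^0(s,x)=u^0(s,x')+O(\rho),\qquad u^0\cdot\nabla\rho=u_\flat\rho+O(\rho^2).$$
Also $\Delta-\partial_\rho^2$ contains at most one normal derivative, and $U=0$ for $t\ge\varepsilon$. By (3.3) and (3.4), $\Lambda v_1$ is the sum of four contributions:

- The source $\varepsilon^{-3/2}\beta(\rho/c_0)\xi$, which vanishes in $\Omega$.
- Terms bounded by $CmL^{-1}e^{-\rho/(2L)}$. Their $F$ norm is $O(\varepsilon^\gamma)$.
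- The normal field $\varepsilon^{-3/2}\beta(\rho/c_0)\,c\,n$, where $c=(u^0\cdot\nabla V+V\cdot\nabla u^0)\cdot n$. Up to terms of the preceding type, it is the gradient of $\varepsilon^{-1}\beta(\rho/c_0)\int_{\rho/\sqrt\varepsilon}^\infty c\,dz$.
- The term containing $\partial_t\beta(2t/\delta)$. It is supported where $t\sim\delta$ and has $F$ norm $O(\varepsilon\delta^{-3/2})=O(\varepsilon^{1/4})$.

Hence $\Lambda v+v\cdot\nabla v\simeq f^0$, with $\|f^0\|_F\to0$.

On $\partial\mathcal O$, the Neumann condition in (3.3) gives $\mathcal N(U+v_1)=S_1v_1$ for a fixed smooth matrix field $S_1$. Differentiating $\nabla q\cdot n=0$ tangentially gives $\mathcal N\nabla q=S_2\nabla q$ in the same way. Put $G^0=S_1v_1-S_2\nabla q$ in $\mathcal O$. By (3.4), (3.5) and the tangency of $U$,
$$\|G^0\|_p+L\|G^0\|_{1,p}+L^2\|D_tG^0\|_p\lesssim mL^{1/p}.$$
Thus $[G^0]_\varepsilon\lesssim\varepsilon^\gamma$ by (3.1).

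**Step 3: the interior term.** With $s=t/\varepsilon$, set
$$y_a=(\Phi_s^{-1})^*\big(\bar u(t)+k(s)w_0+(1-k(s))a\big),\qquad Y_a=Py_a+(I-P)\big(\bar u+\beta(s)w_0\big).$$
The assertions about $Y_a$ in (i) follow, and $\|\partial_tY_a\|_{1,p}\lesssim\varepsilon^{-1}$. We have
$$(\partial_t+\mathcal L_U)y_a=(\Phi_s^{-1})^*\big(\partial_t\bar u+\varepsilon^{-1}\partial_sk\,(w_0-a)\big),$$
and the term containing $\partial_sk$ vanishes in $\Omega$. Since $Y_a-y_a$ is a gradient, we can take
$$f_a=f^0+(\Phi_s^{-1})^*\partial_t\bar u-\Delta y_a+Y_a\cdot\nabla Y_a+v\cdot\nabla Y_a+Y_a\cdot\nabla v .$$
By (3.2), $\|f_a-f^0\|_p\lesssim1+m$, which tends to zero in $L^r(0,\delta)$.

Since $\mathcal Nw_0=\mathcal Na=0$ on $\partial\mathcal O$, we can take
$$G_a=G^0+\mathcal N\big(Y_a-\bar u-\beta(s)w_0-(1-\beta(s))a\big).$$
The last term vanishes at $t=0$ and for $t\ge\varepsilon$. Its $[\cdot]_\varepsilon$ norm is $O(\varepsilon^{1/r-1/2})$. Weak continuity in $a$ follows from these formulas and the compact embedding $W^{2,p}\subset C^1$. ∎

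**Lemma 7.** *If $f\in F$, $[G]_\varepsilon<\infty$ and $G(0)=0$, the problem*
$$\Lambda R+v\cdot\nabla R+R\cdot\nabla v+\nabla\pi=f,\qquad\mathcal NR|_{\partial\mathcal O}=G_{\rm tan},\qquad R(0)=0$$
*has a unique solenoidal solution in $E(0,\delta)$, and $\|R\|_\varepsilon\lesssim\|f\|_F+[G]_\varepsilon$.*

*Proof.* For fixed $\varepsilon$, this is a perturbation of Lemma 3 by lower-order terms with bounded coefficients. So only the uniform estimate needs proof.

Let $N(t)$ be the norm $\|R\|_\varepsilon$ computed on $(0,t)$. Integration along the flow of $U$ gives
$$\|R(t)\|_p\lesssim t^{1-1/r}N(t).\tag{3.6}$$
Fix a small $h>0$, independent of $\varepsilon$. Take a finite partition of unity $\chi_j(t/\varepsilon)$ on $[0,\infty)$. Let $\chi_0$ be supported in $(1,\infty)$ and equal to $1$ on $[2,\infty)$. Let each other $\chi_j$ be supported in an interval of length $h$ containing a point $s_j$.

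Since $\varepsilon^{-1}\lesssim m^2$ for $t\le2\varepsilon$, (3.2) shows that $R_j=\chi_jR$ solves
$$D_tR_j-\Delta R_j+\nabla\pi_j=f_j,\qquad\|f_j\|_p\le C_h\big(\|f\|_p+m\|R\|_{1,p}+m^2\|R\|_p\big).$$
Lemma 3 applies directly to $R_0$, because $U=0$ on its support. For $j\ne0$ put
$$\Psi=\Phi_{t/\varepsilon}\circ\Phi_{s_j}^{-1},\qquad\tilde R=\operatorname{adj}(\nabla\Psi)\,R_j\circ\Psi,\qquad\tilde\pi=\pi_j\circ\Psi .$$
By Piola's identity, $\tilde R$ is solenoidal. On the relevant time interval, $\Psi-\mathrm{id}=O(h)$ and $\partial_t\Psi=O(\varepsilon^{-1})$ in every $C^k$ norm. This interval has length at most $h\varepsilon$, so (2.1) gives $\varepsilon^{-1}\|\tilde R\|_F\le h\|\tilde R\|_E$. The chain rule now yields
$$\|\partial_t\tilde R-\Delta\tilde R+\nabla\tilde\pi\|_F\lesssim\|f_j\|_F+h\big(\|\tilde R\|_E+\|\nabla\tilde\pi\|_F\big).$$
It also yields
$$(\mathcal NR_j)\circ\Psi=\mathcal N\tilde R+C_0\tilde R+\sum_i\partial_i(C_i\tilde R),$$
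with matrices $C_i=O(h)$ and $\partial_tC_i=O(\varepsilon^{-1})$ in $C^2$. Hence $\|C_i\tilde R\|_E\lesssim h\|\tilde R\|_E$ for $0\le i\le d$. Finally, $[(\chi_jG_{\rm tan})\circ\Psi]\le C_h[G]_\varepsilon$.

Apply Lemma 3 and fix $h$ small enough to absorb the errors. Summing over $j$, and using $m\|R\|_{1,p}\le\eta\|R\|_{2,p}+C_\eta m^2\|R\|_p$ together with (3.6), we get
$$N(t)^r\lesssim(\|f\|_F+[G]_\varepsilon)^r+\int_0^tm(t')^{2r}(t')^{r-1}N(t')^r\,dt' .$$
The integral $\int_0^\infty m^{2r}t^{r-1}dt$ is finite and independent of $\varepsilon$. Gronwall's lemma concludes the proof. ∎

## 4. A Carleman estimate

Let $\ell>0$ be small, and put
$$J=(-\ell,\ell),\qquad\tau(t)=(\ell-|t|)^{-3}.$$
Then $\tau\ge\ell^{-3}$ and $|\tau'|=3\tau^{4/3}$. In Sections 4 and 5, constants are independent of $\ell$ unless written $C_\ell$, and $o(1)$ refers to $\ell\to0$.

By [FI, Lemma 1.1], there is a smooth $\psi_0$, positive in $\mathcal O$ and zero on $\partial\mathcal O$, with no critical point in $\overline{\mathcal O}\setminus\omega_0$. Extend it to a slightly larger smooth domain $\mathcal O'\Supset\mathcal O$, with no critical point in $\overline{\mathcal O'}\setminus\omega_0$. Let $c_1=1+\sup|\nabla^2\psi_0|$, and fix $\lambda$ with $\lambda|\nabla\psi_0|^2\ge2c_1$ outside $\omega_0$. Set
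$$\psi=e^{\lambda(\psi_0-\max\psi_0)}-9\in[-9,-8],\qquad[\![y]\!]=\|e^{\tau\psi}y\|_{L^2(J\times\mathcal O)}.$$
The next lemma is classical in nature. We prove it for our weight.

**Lemma 8.** *For small $\ell$, the following hold for functions compactly supported in $J\times\mathcal O$.*

*(a) If $y\in L^2H^2$, then*
$$[\![\tau y]\!]+[\![\nabla y]\!]+[\![\tau^{-1}\nabla^2y]\!]\lesssim[\![\tau^{-1/2}\Delta y]\!]+[\![\tau1_{\omega_0}y]\!].$$

*(b) If $y\in L^2H^1$ and $(\partial_t+\Delta)y=\tau g_0+\operatorname{div}g_1$ with $g_0,g_1\in L^2$, then*
$$[\![\tau^{1/2}y]\!]+[\![\tau^{-1/2}\nabla y]\!]\lesssim[\![g_0]\!]+[\![g_1]\!]+[\![\tau^{1/2}1_{\omega_0}y]\!].$$

*Proof.* In this proof, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(J\times\mathcal O')$. Write
$$\mathcal P=e^{\tau\psi}(\partial_t+\Delta)e^{-\tau\psi}=\mathcal S+\mathcal A-\tau'\psi,$$
where $\mathcal S=\Delta+\tau^2|\nabla\psi|^2$ and $\mathcal A=\partial_t-2\tau\nabla\psi\cdot\nabla-\tau\Delta\psi$. Let $\mu=\lambda(\psi+9)>0$. For a test function $\xi$, integration by parts gives
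$$
\begin{aligned}
2(\mathcal S\xi,\mathcal A\xi)-4c_1(\mathcal S\xi,\tau\mu\xi)=\iint\Big[&4\tau(\nabla^2\psi+c_1\mu I)(\nabla\xi,\nabla\xi)\\
&+4\tau^3(\nabla^2\psi-c_1\mu I)(\nabla\psi,\nabla\psi)\,\xi^2+O(\tau^{7/3})\,\xi^2\Big].
\end{aligned}
$$
Here $\nabla^2\psi=\mu(\nabla^2\psi_0+\lambda\nabla\psi_0\otimes\nabla\psi_0)$. So the first quadratic form is uniformly positive, and the coefficient of $\tau^3\xi^2$ is uniformly positive outside $\omega_0$. Expand $\|(\mathcal S+\mathcal A)\xi\|^2$, absorb the lower powers of $\tau$, and recover $\Delta\xi$ from $\mathcal S\xi$. This gives
$$\|\tau^{3/2}\xi\|+\|\tau^{1/2}\nabla\xi\|+\|\tau^{-1/2}\nabla^2\xi\|\lesssim\|\mathcal P\xi\|+\|\tau^{3/2}1_{\omega_0}\xi\|.\tag{4.1}$$
The same computation at a fixed time, without $\partial_t$, proves (a).

Applying (4.1) to $\xi/\tau$ gives
$$\|\tau^{1/2}\xi\|+\|\tau^{-1/2}\nabla\xi\|\lesssim\|\tau^{-1}\mathcal P\xi\|+\|\tau^{1/2}1_{\omega_0}\xi\|.\tag{4.2}$$
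By local parabolic regularity and the time cutoffs $\beta(\tau/N)$, $N\to\infty$, this extends to every $\xi\in L^2H^1$ with compact spatial support in $\mathcal O'$ and finite right side.

For (b), put $\xi=e^{\tau\psi}y$. For a large fixed $c_2$, solve the backward Dirichlet problem
$$(\mathcal P-c_2\tau^2)\xi_1=\mathcal P\xi\quad\text{in }J\times\mathcal O',$$
with $\xi_1=0$ near $t=\ell$. Multiplication by $-\xi_1$ gives $\|\tau\xi_1\|+\|\nabla\xi_1\|\lesssim[\![g_0]\!]+[\![g_1]\!]$. Take $\chi\in C_c^\infty(\mathcal O')$ equal to $1$ on $\mathcal O$. Then
$$\|\tau^{-1}\mathcal P(\xi-\chi\xi_1)\|\lesssim\|\tau\xi_1\|+\|\nabla\xi_1\|,$$
and (4.2) applied to $\xi-\chi\xi_1$ proves (b). ∎

Let $E^*$ be the space of solenoidal $\varphi\in H^1(J;L^2)\cap L^2(J;H^2)$ that satisfy the Navier condition on $\partial\mathcal O$ with $M^T$ in place of $M$. Set
$$Q(\varphi)=[\![\tau\varphi]\!]+[\![\nabla\varphi]\!]+[\![\tau^{-1}\nabla^2\varphi]\!]+[\![\tau^{1/2}\operatorname{curl}\varphi]\!].$$

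**Proposition 9.** *For small $\ell$, if $\varphi\in E^*$ and $-\partial_t\varphi-\Delta\varphi+\nabla\pi=g\in L^2(J\times\mathcal O)$, then*
$$Q(\varphi)\lesssim[\![\tau^{1/4}g]\!]+\|e^{-7\tau}\varphi\|_{L^2(J;L^1(\omega_0))}.$$

*Proof.* Using the cutoffs $\beta(\tau/N)$, we may assume that $\varphi$ has compact support in time. Write $Q=Q(\varphi)$.

**Near the boundary.** Let $\psi_b=\psi|_{\partial\mathcal O}=\min_{\overline{\mathcal O}}\psi$. Define $[\![\cdot]\!]_b$ like $[\![\cdot]\!]$, with the constant $\psi_b$ in place of $\psi$. For small $h$ we have the Poincaré inequality
$$\|y\|_2\lesssim h\|\nabla y\|_2+\|y\|_{L^2(\rho>h)}.$$
Apply it to $\varphi$ and $\nabla\varphi$ with $h=\tau^{-7/8}$. On $\{\rho>h\}$ we have $e^{\tau\psi_b}\le e^{-c\tau^{1/8}}e^{\tau\psi}$. Therefore
$$Q_b:=[\![\tau^2\varphi]\!]_b+[\![\tau\nabla\varphi]\!]_b+[\![\nabla^2\varphi]\!]_b\lesssim[\![\tau^{1/4}\nabla^2\varphi]\!]_b+o(1)Q .$$
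Apply Lemma 3, backward in time and with exponents $(2,2)$, to $\tau^{1/4}e^{\tau\psi_b}\varphi$. It gives
$$[\![\tau^{1/4}\nabla^2\varphi]\!]_b\lesssim[\![\tau^{1/4}g]\!]+[\![\tau^{19/12}\varphi]\!]_b .$$
Since $19/12<2$, we conclude that
$$Q_b\lesssim[\![\tau^{1/4}g]\!]+o(1)Q.\tag{4.3}$$

**In the interior.** Let $\eta=1-\beta(\tau\psi_0)$. On the set $\{\tau\psi_0\le1\}$, which contains the support of $1-\eta$, we have $e^{\tau\psi}\lesssim e^{\tau\psi_b}$. Also $|\nabla\eta|\lesssim\tau$ and $|\partial_t\eta|+|\nabla^2\eta|\lesssim\tau^2$. The vorticity $\zeta=\operatorname{curl}\varphi$ satisfies
$$(\partial_t+\Delta)(\eta\zeta)=-\operatorname{curl}(\eta g)+\nabla\eta\times g+2\sum_j\partial_j(\zeta\,\partial_j\eta)+(\partial_t\eta-\Delta\eta)\zeta .$$
Lemma 8(b) gives
$$[\![\tau^{1/2}\eta\zeta]\!]+[\![\tau^{-1/2}\nabla(\eta\zeta)]\!]\lesssim[\![g]\!]+Q_b+[\![\tau^{1/2}1_{\omega_0}\nabla\varphi]\!].$$
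Since $\Delta\varphi=-\operatorname{curl}\zeta$, we have $[\![\tau^{-1/2}\Delta(\eta\varphi)]\!]\lesssim[\![\tau^{-1/2}\nabla(\eta\zeta)]\!]+Q_b$. Apply Lemma 8(a) to $\eta\varphi$, and bound the contribution of $\{\eta\ne1\}$ by $Q_b$. We obtain
$$Q\lesssim[\![g]\!]+Q_b+\|\tau^{3/2}e^{\tau\psi}\varphi\|_{L^2(J;H^1(\omega_0))}.$$
By the Gagliardo–Nirenberg inequality, for some fixed $N$ the last term is at most
$$\|\tau^{-2}e^{\tau\psi}\varphi\|_{L^2H^2}+C\|\tau^Ne^{\tau\psi}\varphi\|_{L^2(J;L^1(\omega_0))}.$$
The first summand is $o(1)Q$, and $\tau^Ne^{\tau\psi}\lesssim e^{-7\tau}$. Together with (4.3), this proves the proposition. ∎

## 5. The final stage

We work on any subinterval of $[0,T]$ of length $\ell$, translated to $(0,\ell)$. All constants are independent of its position.

Let $Z\in E_{\mathcal N}(0,\ell)$ satisfy $\|e^{6\tau}Z\|_E\le1$, and let $X$ be the flow of $\bar u+Z$. For $y\in E_{\mathcal N}(0,\ell)$ define
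$$A[y](t)=-\int_t^\ell X_{t',t}^*(y\times\bar B)(t')\,dt',\qquad b[y]=\operatorname{curl}A[y].$$
By (2.4), uniformly in $Z$,
$$\|b[y](t)\|_{1,p}\lesssim\int_t^\ell\|y\|_{2,p}.\tag{5.1}$$
Put
$$K_Zy=\bar u\cdot\nabla y+y\cdot\nabla\bar u-\bar B\cdot\nabla b[y]-b[y]\cdot\nabla\bar B,\qquad f_Z=b[Z]\cdot\nabla b[Z]-Z\cdot\nabla Z .$$
By Section 2.2, the pair $(\bar u+Z,\bar B+b[Z])$ solves (1.1) as soon as $(\partial_t-\Delta+K_Z)Z+\nabla\pi=f_Z$ in $\Omega$.

The next proposition prescribes the initial velocity up to a regular correction $a$. The flushing stage will supply that correction.

**Proposition 10.** *For each sufficiently small $\ell$ there is $C_\ell\ge1$ with the following property. Let $Z$ be as above, and let $Z_0\in E_{\mathcal N}(0,\ell)$ vanish for $t\ge\ell/2$. Then there are $a\in\mathcal D$, $Z'\in E_{\mathcal N}(0,\ell)$ and $h$, vanishing outside $\omega_0$, such that*
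$$(\partial_t-\Delta+K_Z)Z'+\nabla\pi=f_Z+h\ \text{ in }\mathcal O,\qquad Z'(0)=Z_0(0)+a,\tag{5.2}$$
$$\|a\|_{2,p}+\|e^{6\tau}Z'\|_E+\|h\|_{L^2L^p}\le C_\ell\,\nu,\qquad\nu:=\|Z_0\|_E+\|e^{6\tau}Z\|_E^2 .$$

*Proof.* We add an auxiliary interval $(-\ell,0)$ and work on $J$. Set $K=K_Z$ for $t>0$ and $K=0$ for $t<0$.

**Step 1: duality.** If $y\in E_{\mathcal N}(J)$ and $y(-\ell)=0$, then (2.1) and (5.1) give $\|Ky\|_F\lesssim\ell^{1/2}\|y\|_E$. By Lemma 3 and contraction, the problem
$$(\partial_t-\Delta+K)y+\nabla\pi=f,\qquad y(-\ell)=0\tag{5.3}$$
has a unique solution in $E_{\mathcal N}(J)$ for each $f\in F(J)$.

For $\varphi\in E^*$ put $H=\operatorname{curl}(\bar B\cdot\nabla\varphi-(\nabla\bar B)^T\varphi)$. Since $\bar B$ is solenoidal and $A[y]\times n=0$,
$$-\langle\bar B\cdot\nabla b[y]+b[y]\cdot\nabla\bar B,\varphi\rangle=\langle A[y],H\rangle .$$
Use Fubini's theorem and the orthogonality of $y$ to gradients. We obtain $\int_J\langle Ky,\varphi\rangle=\int_J\langle y,K^*\varphi\rangle$, where $K^*\varphi=0$ for $t<0$ and, for $t>0$,
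$$K^*\varphi=\bar u\times\operatorname{curl}\varphi+2(\nabla\bar u)^T\varphi-(\operatorname{div}\bar u)\varphi+\mathcal M\varphi,$$
$$\mathcal M\varphi(t)=-\bar B(t)\times\int_0^t\Big(\frac{\nabla X_{t,t'}\,H(t')}{\det\nabla X_{t,t'}}\Big)\circ X_{t',t}\,dt' .$$
If $\varphi(\ell)=0$, then $\|K^*\varphi\|_{L^2L^2}\lesssim\ell^{1/2}\|\varphi\|_{E^*}$. So for each $g\in L^2(J\times\mathcal O)$ there is a unique $\varphi_g\in E^*$ with
$$(-\partial_t-\Delta+K^*)\varphi_g+\nabla\pi=g,\qquad\varphi_g(\ell)=0 .$$
By Green's formula, the solution of (5.3) satisfies
$$\int_J\langle y,g\rangle=\int_J\langle f,\varphi_g\rangle.\tag{5.4}$$

**Step 2: absorbing the memory.** Let $0<t'<t<\ell$ and $\Theta=\tau(t)-\tau(t')>0$. On $(0,\ell)$ we have $\tau'\ge3\tau/\ell$, and $\int_0^\ell\tau\|Z\|_\infty\lesssim1$. Hence
$$\tau(t)\psi(x)-\tau(t')\psi(X_{t',t}x)\le-8\Theta+C\tau(t')\int_{t'}^t\|\bar u+Z\|_\infty\le-7\Theta+C$$
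for small $\ell$. It follows that
$$\|\tau^{1/4}e^{\tau\psi}\mathcal M\varphi(t)\|_2\lesssim\int_0^t\tau(t)^{1/4}\tau(t')e^{-7\Theta}\,\|(\tau^{-1}e^{\tau\psi}H)(t')\|_2\,dt' .$$
Since $\tau(t)\le\tau(t')e^\Theta$, the kernel is at most
$$\tau(t')^{5/4}e^{-6\Theta}\le\ell^{1/4}\min\big(\tau'(t'),\tau'(t)\big)e^{-6\Theta}.$$
Its integral in either variable is at most $\ell^{1/4}$. By Schur's test,
$$[\![\tau^{1/4}\mathcal M\varphi]\!]\lesssim\ell^{1/4}[\![\tau^{-1}1_{t>0}H]\!]\lesssim\ell^{1/4}Q(\varphi).$$
The other terms of $K^*\varphi$ involve only $\varphi$ and $\operatorname{curl}\varphi$. Thus
$$[\![\tau^{1/4}K^*\varphi]\!]\le o(1)\,Q(\varphi).\tag{5.5}$$

**Step 3: observability.** Fix $\ell$ small. Proposition 9 and (5.5) give, for $\varphi=\varphi_g$,
$$Q(\varphi)\lesssim\|e^{-7\tau}g\|_{L^2L^2}+\|e^{-7\tau}\varphi\|_{L^2(J;L^1(\omega_0))}.$$
Also $\partial_t\varphi=P(K^*\varphi-\Delta\varphi-g)$. So $C_\ell$ times the same right side bounds the $H^1(-\ell/2,\ell/2;L^2)$ norm of $\varphi$. It therefore bounds
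$$\widetilde Q(\varphi):=\|e^{-10\tau}\varphi\|_{L^2H^2}+\sup_{|t|\le\ell/2}\|\varphi(t)\|_2 .$$
For $\eta<\ell/2$, the observation over $(-\eta,0)$ is at most $C\eta^{1/2}\widetilde Q(\varphi)$. It can be absorbed when $\eta=\eta(\ell)$ is small. With $J'=J\setminus(-\eta,0)$, we obtain
$$\widetilde Q(\varphi_g)\le C_\ell\big(\|e^{-7\tau}g\|_{L^2L^2}+\|e^{-7\tau}\varphi_g\|_{L^2(J';L^{p'}(\omega_0))}\big).\tag{5.6}$$

**Step 4: the control.** Let $f=1_{t>0}\big(f_Z-(\partial_t-\Delta+K_Z)Z_0\big)$. The part involving $Z_0$ vanishes for $t>\ell/2$. By (5.1),
$$\|Z(t)\|_p+\|b[Z](t)\|_{1,p}\le C_\ell e^{-6\tau(t)}\|e^{6\tau}Z\|_E .$$
Moreover, since $p>d$,
$$|\langle Z\cdot\nabla Z,\varphi\rangle|=|\langle Z\otimes Z,\nabla\varphi\rangle|\lesssim\|Z\|_p^2\|\varphi\|_{H^2}.$$
Using also $\|Z\cdot\nabla Z\|_p\lesssim\|Z\|_p\|Z\|_{2,p}$, we get
$$\|e^{6\tau}f\|_F\le C_\ell\nu,\qquad\Big|\int_J\langle f,\varphi_g\rangle\Big|\le C_\ell\nu\,\widetilde Q(\varphi_g).$$
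By (5.6) and the Hahn–Banach theorem, there are $y$ and $h$, with $h$ vanishing outside $J'\times\omega_0$, such that
$$\|e^{7\tau}y\|_{L^2L^2}+\|e^{7\tau}h\|_{L^2L^p}\le C_\ell\nu,\qquad\int_J\langle y,g\rangle=\int_J\langle f+h,\varphi_g\rangle\quad\text{for all }g .$$
By (5.4), $y$ is the solution of (5.3) with source $f+h$.

**Step 5: regularity.** Let $W_N=e^{6\min(\tau,N)}$. This weight is nondecreasing on $(0,\ell)$, so (2.1) and (5.1) give $\|W_NKy\|_F\lesssim\ell^{1/2}\|W_Ny\|_E$. As $p\le6$, we have $\|y\|_p\lesssim\|y\|_2^{1/2}\|y\|_{2,p}^{1/2}$. Hence, for every $c>0$,
$$\|W_N'y\|_p\le c\|W_Ny\|_{2,p}+C_c\,\tau^{8/3}e^{6\tau}\|y\|_2 .$$
Apply Lemma 3 to $W_Ny$, absorb the small terms, and let $N\to\infty$. This gives $\|e^{6\tau}y\|_{E(J)}\le C_\ell\nu$.

On $(-\eta,0)$, $y$ solves the homogeneous Stokes system. Apply Lemma 3 to its backward time difference quotients, multiplied by a time cutoff. This bounds $y$ by $C_\ell\nu$ in $W^{1,r}(-\eta/2,0;W^{2,p})$. So $a=y(0)$ lies in $\mathcal D$, with $\|a\|_{2,p}\le C_\ell\nu$. Take $Z'=Z_0+y$ on $(0,\ell)$. ∎

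## 6. Proof of Theorem 1

Fix $\ell\le T/2$ as in Proposition 10, and put $\theta=1/(2C_\ell)$. Take $\varepsilon$ small, so that $\delta\le\ell$. Set $T_*=\delta+\ell$. We use Section 5 on $(\delta,T_*)$, where now $\tau(t)=(T_*-t)^{-3}$.

Let $\mathcal C$ be the set of triples $(a,R,Z)$ such that:

- $a\in\mathcal D$ and $\|a\|_{2,p}\le1$;
- $R\in E(0,\delta)$ is solenoidal, $R(0)=0$ and $\|R\|_\varepsilon\le1$;
- $Z\in E_{\mathcal N}(\delta,T_*)$ and $\|e^{6\tau}Z\|_E\le\theta$.

This set is convex. It is compact and metrizable in the weak topology. All estimates below are uniform on $\mathcal C$.

### The magnetic field

For a triple in $\mathcal C$ define
$$u=U+v+Y_a+R\ \text{ on }(0,\delta),\qquad u=\bar u+Z\ \text{ on }(\delta,T_*),\qquad w=u-\bar u .$$
A possible jump at $t=\delta$ does not affect the definition of the flow $X$ of $u$. By Proposition 6,
$$\|u\|_{L^1(0,T_*;W^{1,\infty})}\lesssim1,\qquad\int_t^{T_*}\|u\|_{2,p}\lesssim1+m(t)\quad(0\le t\le\delta).\tag{6.1}$$
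Also $\|u-U\|_{L^1(0,\varepsilon;L^\infty)}\to0$. By Gronwall's lemma, for small $\varepsilon$,
$$\|X_{t,0}-\Phi_{t/\varepsilon}\|_\infty\le c_0\qquad(0\le t\le\varepsilon).\tag{6.2}$$

Let $A^+$ and $A^-$ be given by (2.3), with $A^+(0)=A_0$ and $A^-(T_*)=0$. Define
$$\kappa(t,x)=k(t/\varepsilon,X_{0,t}x),\qquad A=\kappa A^++(1-\kappa)A^-,\qquad B=\bar B+\operatorname{curl}A .$$
Then
$$(\partial_t+\mathcal L_u)A=w\times\bar B+\varepsilon^{-1}(\partial_sk)(t/\varepsilon,X_{0,t}x)\,(A^+-A^-).$$
The last term vanishes in $\Omega$, by Lemma 4 and (6.2). So $A$ satisfies (2.2). Moreover $B(0)=B_0$, $B(T_*)=\bar B(T_*)$, and $B=\bar B+b[Z]$ on $(\delta,T_*)$.

We have
$$\operatorname{curl}A=\kappa\operatorname{curl}A^++(1-\kappa)\operatorname{curl}A^-+\nabla\kappa\times(A^+-A^-),$$
so $B\in C([0,T_*];W^{1,p})$. By (2.4) and (6.1), $\|B\|_\infty\lesssim1$. For $t\le\varepsilon$, the same estimates and the bound on $\nabla^2X$ give $\|B(t)\|_{1,p}\lesssim1+m(0)\lesssim1+m(t)$. For $\varepsilon\le t\le\delta$ we have $A=A^-$, which depends only on later times, so again $\|B(t)\|_{1,p}\lesssim1+m(t)$. Therefore
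$$\|B\cdot\nabla B\|_{F(0,\delta)}\lesssim\delta^{1/r}+\varepsilon^{1/r-1/2}\to0.\tag{6.3}$$

### The fixed point

Let $R'$ be the solution from Lemma 7 with
$$f=B\cdot\nabla B-f_a-Y_a\cdot\nabla R-R\cdot\nabla Y_a-R\cdot\nabla R,\qquad G=-G_a .$$
By (3.6) and interpolation, $\|R\|_{L^rW^{1,p}}\lesssim\delta^{1/2}$ and $\|R\cdot\nabla R\|_F\lesssim\delta^{1-1/r}$. Together with (6.3) and Proposition 6, this gives $\|R'\|_\varepsilon\to0$ as $\varepsilon\to0$.

Define $\mathcal T(a,R,Z)$ as the set of triples $(a',R',Z')\in\mathcal C$, with this $R'$, such that
$$Z'(\delta)=R'(\delta)+a',\qquad P\big((\partial_t-\Delta+K_Z)Z'-f_Z-h\big)=0$$
for some $h$ vanishing outside $\omega_0$ with $\|h\|_{L^2L^p}\le1$. This set is convex.

It is also nonempty. For $t\ge\delta$ put
$$Z_0(t)=\beta\big(2(t-\delta)/\delta\big)\,R'(2\delta-t),$$
extended by zero for $t\ge3\delta/2$. On $(\delta/2,\delta)$ we have $U=0$ and $G_a=0$. Hence $Z_0\in E_{\mathcal N}(\delta,T_*)$, and (3.6) gives $\|Z_0\|_E\lesssim\|R'\|_\varepsilon$. Now fix $\varepsilon$ so small that $\|R'\|_\varepsilon\le1$ and $\|Z_0\|_E\le\theta^2$ throughout $\mathcal C$. Proposition 10 provides $a'$, $Z'$ and $h$ with norms at most $2C_\ell\theta^2=\theta$.

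The graph of $\mathcal T$ is weakly closed. Indeed, take a weakly convergent sequence in the graph and extract a weak limit of the controls $h$. The velocities converge in $L^1C^1$, so their flows converge in $C^1$. As in Section 2.2, the fields $B$, $b[Z]$ and $b[Z']$ converge uniformly and stay bounded in $L^\infty W^{1,p}$. All terms in the equations for $R'$ and $Z'$ therefore pass to the weak limit. So do the boundary and time traces, which are continuous linear maps.

The Kakutani–Fan–Glicksberg theorem gives a fixed point $(a,R,Z)\in\mathcal T(a,R,Z)$. For this triple,
$$u(\delta^-)=\bar u(\delta)+a+R(\delta)=u(\delta^+),$$
so $u\in E(0,T_*)$. The field $u$ is tangent and divergence free in $\Omega$. It satisfies $u(0)=u_0$ and $\mathcal N(u-\bar u)=0$ on $\partial\mathcal O$.

On $(0,\delta)$, Proposition 6(iii) and the equation for $R$ give
$$\partial_tu+u\cdot\nabla u-\Delta u\simeq B\cdot\nabla B .$$
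On $(\delta,T_*)$, the momentum equation in $\Omega$ follows from (5.2). The induction equation was verified above. Finally, $e^{6\tau}Z\in E$ forces $Z(T_*)=0$.

Thus $(u,B)(T_*)=(\bar u,\bar B)(T_*)$. We continue with $(\bar u,\bar B)$ on $[T_*,T]$. Together with Lemma 5, this proves the existence statement.

### The class (1.2)

Suppose that the original $u_0$ belongs to $H^1$. On the whole time interval, including the initial piece from Lemma 5, $w=u-\bar u$ satisfies in $\mathcal O$
$$\partial_tw-\Delta w+u\cdot\nabla w+\nabla\pi\in L^2L^2,\qquad\mathcal Nw|_{\partial\mathcal O}=0 .$$
Its gradient part $(I-P)w$ equals $(I-P)w_0$ on the initial piece, and $U+\beta(t/\varepsilon)(I-P)w_0$ after the restart. It is therefore smooth in time with values in $W^{2,p}$.

The stationary Stokes resolvent problem gives a solenoidal field, equally regular, that cancels the Navier trace of $(I-P)w$. Subtracting both fields from $w$ leaves $y\in E_{\mathcal N}$. This field has $y(0)\in H^1$ and solves a Stokes system with drift $u$ and source in $L^2L^2$.

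Since $u\in L^\infty L^p$ and $p>d$,
$$\|u\cdot\nabla y\|_2\le\eta\|y\|_{H^2}+C_\eta\|y\|_2\qquad\text{for every }\eta>0 .$$
By the standard $L^2$ theory, this linear problem has a solution in $H^1L^2\cap L^2H^2$. By Lemma 3 with exponents $(r,2)$, its solution is unique in $W^{1,r}L^2\cap L^rH^2$. Hence $y$, and therefore $u$, belongs to $H^1L^2\cap L^2H^2\subset C([0,T];H^1)$. ∎

## References

- **[Ba]** M. Badra, *Local controllability to trajectories of the magnetohydrodynamic equations*, J. Math. Fluid Mech. 16 (2014).
- **[Co]** J.-M. Coron, *On the controllability of 2-D incompressible perfect fluids*, J. Math. Pures Appl. 75 (1996).
- **[CMS]** J.-M. Coron, F. Marbach, F. Sueur, *Small-time global exact controllability of the Navier–Stokes equation with Navier slip-with-friction boundary conditions*, J. Eur. Math. Soc. 22 (2020).
- **[FI]** A. Fursikov, O. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.
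- **[FMRR]** C. Fefferman, D. McCormick, J. Robinson, J. Rodrigo, *Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces*, Arch. Ration. Mech. Anal. 223 (2017).
- **[FMS]** E. Fernández-Cara, J. L. F. Machado, D. A. Souza, *Non null controllability of Stokes equations with memory*, arXiv:1811.06573.
- **[Gl]** O. Glass, *Exact boundary controllability of 3-D Euler equation*, ESAIM Control Optim. Calc. Var. 5 (2000).
- **[IPY]** O. Imanuvilov, J.-P. Puel, M. Yamamoto, *Carleman estimates for parabolic equations with nonhomogeneous boundary conditions*, Chin. Ann. Math. Ser. B 30 (2009).
- **[IS]** D. Iftimie, F. Sueur, *Viscous boundary layers for the Navier–Stokes equations with the Navier slip conditions*, Arch. Ration. Mech. Anal. 199 (2011).
- **[KNV]** I. Kukavica, M. Novack, V. Vicol, *Exact boundary controllability for the ideal magneto-hydrodynamic equations*, J. Differential Equations 318 (2022).
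- **[KO]** I. Kukavica, W. Ożański, *Exact boundary controllability of the 3D incompressible ideal MHD system*, arXiv:2410.02588.
- **[L]** J. Liao, *Global exact controllability of the viscous and resistive MHD system in a rectangle thanks to the lateral sides and to distributed phantom forces*, ESAIM Control Optim. Calc. Var. 30 (2024).
- **[LSZ]** J. Liao, F. Sueur, P. Zhang, *Global small-time approximate null and Lagrangian controllability of the viscous non-resistive MHD system in a 3D domain with Navier type boundary conditions*, arXiv:2505.07366.
- **[LSZ1]** J. Liao, F. Sueur, P. Zhang, *Smooth controllability of the Navier–Stokes equation with Navier conditions: application to Lagrangian controllability*, Arch. Ration. Mech. Anal. 243 (2022).
- **[Ma]** F. Marbach, *Small time global null controllability for a viscous Burgers' equation despite the presence of a boundary layer*, J. Math. Pures Appl. 102 (2014).
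- **[PS]** J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
- **[R]** M. Rissel, *Exact controllability of incompressible ideal magnetohydrodynamics in 2D*, arXiv:2306.03712.
- **[RW]** M. Rissel, Y.-G. Wang, *Small-time global approximate controllability for incompressible MHD with coupled Navier slip boundary conditions*, arXiv:2203.10758.
- **[Sc]** G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.
- **[Sh]** R. Shimada, *On the $L_p$–$L_q$ maximal regularity for Stokes equations with Robin boundary condition in a bounded domain*, Math. Methods Appl. Sci. 30 (2007).
- **[T]** Q. Tao, *Local exact boundary controllability for the full compressible magnetohydrodynamic equations*, arXiv:2611.11105.
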